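# Multi-channel persuasion is EXP-complete, and approximating it is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender who knows one bit signals through several channels, and each of $k$ receivers observes some of them. A receiver adopts if his posterior reaches his threshold, and the sender maximizes the expected number of adopters. This problem is easy for public signals, for private signals, and for forest hierarchies. We prove that in general it is EXP-complete. Its time complexity is $2^{\Theta(k)}$, with no complexity assumption, and approximating it within a small constant factor is PSPACE-complete. Hardness holds with a uniform prior, a fixed finite set of thresholds, two levels of receivers, and $O(\log k)$ channels. We also prove that deciding whether given belief distributions can be realized on a given information hierarchy is EXP-complete.

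## 1. Introduction

### The problem

We study the most basic case of the multi-channel model of Babichenko, Talgam-Cohen, Xu and Zabarnyi [2], which extends Bayesian persuasion [17].

The state is $\omega\in\{0,1\}$, with prior $p=\Pr(\omega=1)\in(0,1)$. A *scheme* specifies, in each state, a joint distribution of signals on a finite set of channels. Receiver $i\in[k]$ observes a nonempty set $\Gamma_i$ of channels, called his *view*. He *adopts* if his posterior probability of state 1 is at least his threshold $t_i\in[0,1]$. The *value* of a scheme is the expected number of adopters, and $\mathrm{OPT}$ is the largest value. All input numbers are rational.

Thus there are two states, two actions, no externalities, and an additive objective. The *hierarchy* is the set of distinct views, ordered by inclusion. The treewidth and pathwidth of an instance are those of the graph that joins comparable views.

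### Previous results

- Galperti and Perego [9] and Babichenko et al. [2] showed that only the inclusion order of the views matters. The sender's problem is a linear program of exponential size [9].
- Babichenko et al. [2] gave an additive FPTAS for forest hierarchies with additive objectives and a constant number of states. They proved NP-hardness for general hierarchies with *separable supermajority* objectives. They conjectured hardness of approximation and asked which graph-theoretic properties make the problem tractable.
- Candogan [6] proved NP-hardness in a related spillover model with a continuum of states.
- Zabarnyi [20] gave exact polynomial algorithms for forests with two states and additive or symmetric objectives. Assuming $\mathrm P\ne\mathrm{NP}$, he ruled out an FPTAS for supermodular objectives on forests and for symmetric objectives on general hierarchies.
- Brooks, Frankel and Kamenica [4] asked when Blackwell-ordered experiments can be generated by nested signals. This is possible for all state spaces and all such experiments exactly when the Hasse diagram of the hierarchy is a forest. Juillet [16] gave related counterexamples for martingales.

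These computational lower bounds are all NP-hardness results. None excludes a PTAS, and none applies to an additive objective with a bounded number of states.

### New results

Call an instance *simple* if the prior is uniform, the thresholds lie in a fixed finite set (determined in Section 3), no three distinct views form a chain, and there are $O(\log k)$ channels. Below, $\varepsilon_0>0$ and $w_0$ are absolute constants.

**Theorem 1 (exact optimization).** Deciding whether $\mathrm{OPT}\ge B$ is EXP-complete. It can be done in time $2^{O(k)}$ times a polynomial in the input length. Even on simple instances of pathwidth at most $w_0$, it is EXP-hard and no deterministic algorithm solves it in time $O(2^{\varepsilon_0k})$.

**Theorem 2 (approximation).**

(a) $\mathrm{OPT}$ can be computed to additive error $\varepsilon$ in space polynomial in the input length and $1/\varepsilon$.

(b) On simple instances it is PSPACE-hard to distinguish $\mathrm{OPT}=B$ from $\mathrm{OPT}\le B-\varepsilon_0k$. Hence approximation within some constant factor is PSPACE-hard.

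(c) On simple instances of pathwidth at most $w_0$ it is PSPACE-hard to distinguish $\mathrm{OPT}=B$ from $\mathrm{OPT}\le B-\varepsilon_0/k$.

The number of adopters is a separable supermajority function with singleton groups, so (b) establishes the hardness of approximation conjectured in [2]. A constant factor is the right order here, since full revelation earns at least $k/2$. By (c), the forest FPTAS does not extend to bounded treewidth unless $\mathrm P=\mathrm{PSPACE}$.

The next result concerns feasibility alone.

**Theorem 3 (information hierarchies).** Let $\omega$ be a uniform bit. The following problem is EXP-complete. Given a finite poset and a finitely supported rational distribution $\rho_v$ on $[0,1]$ for each element $v$, decide whether there are $\sigma$-algebras $\mathcal F_v$, increasing along the poset, such that $\Pr(\omega=1\mid\mathcal F_v)$ has law $\rho_v$ for every $v$. Hardness holds for two-level posets and distributions with at most three atoms.

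So no polynomial-time criterion extends Blackwell's theorem to all hierarchies. Unless $\mathrm{NP}=\mathrm{EXP}$, neither feasibility nor infeasibility has short, efficiently checkable certificates.

**Theorem 4 (size of good schemes).** There are simple instances with arbitrarily large $k$ in which every scheme of value at least $(1-\varepsilon_0)\mathrm{OPT}$ gives positive probability to at least $2^{k^{\varepsilon_0}}$ different sets of adopters.

For comparison, two sets suffice in public persuasion and $k+1$ in private persuasion.

In the hard instances of Theorems 1 and 2(c), all but three views contain at most four other views. Some such exceptional views are necessary:

**Proposition 5.** If the treewidth is bounded and every view contains a bounded number of other views, then $\mathrm{OPT}$ is computable in polynomial time.

### Method

Keeping a receiver ignorant while he observes many signals requires their *joint law* to be the same in both states. One receiver therefore imposes exponentially many equations. The difficulty is to give the signals logical meaning, since beliefs are one-dimensional and the objective depends only on their marginal laws. Section 3 does this with constant-size gadgets that force the signals to encode a graph colouring. The gadgets lose only a constant factor in the error, so one reduction serves for all the theorems.

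We write $x_+=\max(x,0)$, and $\mathrm{TV}$ for the total variation distance between laws.

## 2. Upper bounds

Let ${\downarrow}i=\{j:\Gamma_j\subseteq\Gamma_i\}$. For a distribution $\mu$ on action profiles $a\in\{0,1\}^k$, let $\mu[i,z]$ be the probability that $a|_{{\downarrow}i}=z$. Put
$$\lambda_i=\frac{p(1-t_i)}{(1-p)t_i}\in[0,\infty].$$
The following is the revelation principle of [9, 2] in our setting.

**Lemma 6.** $\mathrm{OPT}$ is the maximum of $u(\mu)=(1-p)\,\mathbb E_{\mu_0}|a|+p\,\mathbb E_{\mu_1}|a|$ over pairs of distributions $\mu=(\mu_0,\mu_1)$ satisfying
$$\mu_0[i,z]\le\lambda_i\,\mu_1[i,z]\qquad\text{whenever } z_i=1 \text{ and }\lambda_i<\infty.\tag{1}$$
In particular, it depends on the views only through their inclusion order.

*Proof.* Given a scheme, let $\mu_s$ be the law of the actions in state $s$. Receiver $i$ can compute $a|_{{\downarrow}i}$, and his posterior is at least $t_i$ when $a_i=1$. Averaging gives (1).

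Conversely, draw $a\sim\mu_\omega$. Independently for each $j$, split $a_j$ into uniformly random bits with sum $a_j$ modulo 2, one on each channel of $\Gamma_j$. Receiver $i$ sees all shares for $j\in{\downarrow}i$ and misses a share for every other $j$. His posterior is therefore $\Pr(\omega=1\mid a|_{{\downarrow}i})$. By (1), he adopts whenever $a_i=1$. ∎

This linear program has $2^{O(k)}$ variables and constraints, which gives the upper bound in Theorem 1.

**Proof of Theorem 2(a).** We use an algorithm with few, highly parallel iterations, as Ito [14] did for no-signaling games. Let $\varepsilon\le1$, $\eta=\varepsilon/(2k)$ and $\lambda_i'=\min(\lambda_i,1/\eta)$. Define
$$F(\mu)=u(\mu)-k\sum_{i}\sum_{z:z_i=1}\bigl(\mu_0[i,z]-\lambda_i'\mu_1[i,z]\bigr)_+ .$$

Any violated constraint can be repaired by moving its excess $\mu_0$-mass to the all-zero profile. This harms no other constraint and costs at most $k$ per unit of mass. Hence $F\le\mathrm{OPT}$. If $\mu$ is optimal in Lemma 6, put
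$$\mu_0^*=(1-\eta)\mu_0+\eta\,\delta_{\mathbf 0},\qquad \mu_1^*=(1-\eta)\mu_1+\eta\mu_0 .$$
This pair has no penalty, so $F(\mu^*)\ge\mathrm{OPT}-\varepsilon/2$.

The function $F$ is a minimum of linear functions $\langle g_0,\mu_0\rangle+\langle g_1,\mu_1\rangle$, one for each set of pairs $(i,z)$. The minimum is attained by the set of violated pairs. Each profile matches at most one $z$ for each $i$, so all coefficients have absolute value at most $G=k+k^2/\eta$.

Set $\beta=\varepsilon/(8G)$ and $m=\lceil k/\beta^2\rceil$, and start with weights $w_s^1(a)=1$. In round $\tau$, normalize each $w_s^\tau$ to obtain $\mu_s^\tau$, let $g^\tau$ be the minimizing linear function just described, and set
$$w_s^{\tau+1}(a)=w_s^\tau(a)\bigl(1+\beta g_s^\tau(a)/G\bigr).$$
The multiplicative-weights regret bound [1] gives, for each $s$,
$$\sum_{\tau\le m}\langle g_s^\tau,\mu_s^*-\mu_s^\tau\rangle\le G(\beta m+k/\beta).$$
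Hence $\max_{\tau\le m}F(\mu^\tau)\in[\mathrm{OPT}-\varepsilon,\mathrm{OPT}]$.

The weights in each round have a common denominator, and they and their sums have polynomial bit length. One entry of $w^{\tau+1}$, or the number $F(\mu^\tau)$, can be computed in polynomial space by enumerating profiles and recursively recomputing entries of $w^\tau$. The recursion has polynomial depth $m$. ∎

**Proof of Proposition 5.** Among receivers with the same view, the adopters are those with the lowest thresholds. So in Lemma 6 we may allow only $k+1$ action patterns per view.

Take a tree decomposition and replace each bag by its downward closure. This is still a tree decomposition, since each view is adjacent to all views that contain it, and the bags remain bounded. Each constraint and each term of the objective now concerns one bag. In each state, distributions on bags that agree on adjacent overlaps extend to a joint distribution. These bag distributions are the variables of an equivalent linear program of polynomial size. ∎

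## 3. The main reduction

For random binary strings $u,v$ of length $\ell$, let $\bar d(u,v)$ be the minimum, over couplings of their laws, of the expected fraction of positions where they differ. This is a metric on laws, and $\bar d\le\mathrm{TV}\le\ell\,\bar d$.

A *formula with identities* $\Phi$ consists of:

- a 3-CNF formula with $N$ clauses (repetitions allowed) and at most $N$ variables;
- pairs $(U_1,V_1),\dots,(U_r,V_r)$, with $r\le8$. Here $U_j$ and $V_j$ are nonempty lists of variables of equal length, each without repetitions.

The *defect* of a random assignment $y$ is
$$\mathbb E[\text{fraction of clauses violated by }y]+\sum_{j=1}^r\bar d\bigl(y|_{U_j},y|_{V_j}\bigr).$$
Let $\operatorname{def}(\Phi)$ be the minimum defect, which exists by compactness. Thus $\operatorname{def}(\Phi)=0$ means that some random satisfying assignment has the same law on $U_j$ as on $V_j$, for every $j$.

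A family of such formulas is *banded* if the variables can be divided into blocks of bounded size, namely one global block and a sequence of columns, with two properties. Each clause uses only the global block and two adjacent columns. Corresponding entries of $U_j$ and $V_j$ lie in the same block.

**Theorem 7.** From $\Phi$ one can construct in polynomial time a simple instance with $k=\Theta(N)$ receivers and a rational number $B$ such that:

1. If $\operatorname{def}(\Phi)=0$, then $\mathrm{OPT}=B$.
2. If a scheme has value $B-\Lambda$, then $\Lambda\ge0$ and there is a random assignment of defect $O(\Lambda/N)$. Its support size is at most the number of adopter sets that have positive probability in the scheme.
3. All but $r+1$ views contain at most four other views. Banded families give instances of bounded pathwidth.

The rest of this section proves Theorem 7.

### 3.1 Bits and tests

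A *system* consists of bits and tests, each with a positive integer weight.

- A *bit* $X$ has a *type* $(x_0,x_1)$ with $0\le x_0<x_1\le1$.
- A *test* $T=(S,X,\theta)$ has a set $S$ of bits, a *pivot* $X\in S$, and a threshold $\theta\in(0,1)$.

A *realization* is a joint law of a uniform state $\omega$ and of values in $\{0,1\}$ for all bits. Write $\mu_s$ for this law conditional on $\omega=s$, and $q_S=\Pr(\omega=1\mid S)$. Define the errors
$$e(X)=\sum_{s=0}^1|\mu_s(X=1)-x_s|,\qquad e(T)=\mathbb E(q_S-\theta)_+-\mathbb E[(\omega-\theta)X].$$
The *total error* is their weighted sum. We have
$$e(T)=\mathbb E\bigl[(1-X)(q_S-\theta)_++X(\theta-q_S)_+\bigr].$$
So $e(T)=0$ exactly when $q_S\ge\theta$ on $\{X=1\}$ and $q_S\le\theta$ on $\{X=0\}$. Moreover, for every event $A$ determined by $S$,
$$\begin{aligned}
A\subseteq\{X=1\}&\implies\mathbb E[(\theta-\omega)1_A]\le e(T),\\
A\subseteq\{X=0\}&\implies\mathbb E[(\omega-\theta)1_A]\le e(T).
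\end{aligned}\tag{2}$$

**Lemma 8.** Fix a finite set of rational types and test thresholds. A system over this set can be converted into a persuasion instance with uniform prior and a number $B$, with the following properties.

- The number of receivers is within a constant factor of the total weight, and their thresholds lie in a fixed finite set.
- There is one view for each bit and each test. The only strict inclusions are those of a bit in a test whose set contains it.
- A realization with no error gives a scheme of value $B$.
- A scheme of value $B-\Lambda$ gives a realization of total error at most $\Lambda$, in which each bit is the action of some receiver.

*Proof.* Give every bit and every test its own channel. For a bit $X$, let
$$l=\frac{1-x_1}{2-x_0-x_1}<\frac12<h=\frac{x_1}{x_0+x_1}$$
be the posteriors that its type assigns to $X=0$ and $X=1$. Let $w_X^+$ be the weight of $X$ plus the weights of all tests with pivot $X$. Create $Kw_X^+$ receivers of threshold $l$ and $K(h-l)w_X^+$ receivers of threshold $h$, all observing only the channel of $X$. Here $K$ is a large integer constant that makes these counts integers.

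For a test $T=(S,X,\theta)$ of weight $w_T$, create $w_T$ receivers of threshold $\theta$. They observe the channels of $S$ and of $T$. Put $\gamma_T=((1-\theta)x_1-\theta x_0)/2$ and
$$B=\sum_XKw_X^+\Bigl(\frac32-l_X\Bigr)+\sum_T\frac{w_T}{\theta_T}\Bigl(\frac12-\gamma_T\Bigr).$$

*From a scheme to a realization.* Let $p_X$ and $p_T$ be the posteriors of the corresponding receivers, and define $X=1[p_X\ge h]$. The number of adopters among the receivers of $X$ is $Kw_X^+f(p_X)$, where $f(q)=1[q\ge l]+(h-l)1[q\ge h]$. Checking the three ranges of $q$ gives
$$1+q-l-f(q)\ge\bigl|q-l-(h-l)1[q\ge h]\bigr|.$$
Since $\mathbb Ep_X=1/2$,
$$d_X:=\tfrac32-l-\mathbb Ef(p_X)\ge\mathbb E\,|p_X-l-(h-l)X|.$$
Also $l+(h-l)(x_0+x_1)/2=1/2$ and $\Pr(X=1,\omega=1)=\mathbb E[p_XX]$. It follows that
$$\Bigl|\Pr(X=1)-\frac{x_0+x_1}2\Bigr|\le\frac{d_X}{h-l},\qquad\bigl|\Pr(X=1,\omega=1)-h\Pr(X=1)\bigr|\le d_X.$$
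Hence $e(X)\le\kappa d_X$, for a constant $\kappa$ that depends only on the types.

The receivers of $T$ can compute all bits in $S$. By Jensen's inequality,
$$\theta\Pr(p_T\ge\theta)\le\mathbb E\min(p_T,\theta)\le\mathbb E\min(q_S,\theta)=\tfrac12-\mathbb E(q_S-\theta)_+\le\tfrac12-\gamma_T-e(T)+e(X).\tag{3}$$
Writing $X_T$ for the pivot of $T$, we obtain
$$\Lambda\ge\sum_X\frac K\kappa\,w_X^+e(X)+\sum_T\frac{w_T}{\theta_T}\bigl(e(T)-e(X_T)\bigr).$$
If $K\ge\kappa/\theta$ for every allowed $\theta$, the right side is at least the total error.

*From an error-free realization to a scheme.* Send each bit on its channel. Then $d_X=0$. On the channel of $T$, send a signal that splits the posterior $q_S$ between its two neighbouring points in $\{0,\theta,1\}$, preserving the mean. This signal uses only $\omega$, $S$ and fresh randomness. The function $\min(q,\theta)$ is affine between neighbouring points and equals $\theta\cdot1[q\ge\theta]$ at all three points. So equality holds throughout (3), and the value is $B$. ∎

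### 3.2 Gadgets

A bit with *label* $[a,b]$, where $0\le a,b\le12$, has type $\bigl(\frac a{72},\frac{60+b}{72}\bigr)$. All gadgets share two bits: $C$, with label $[0,0]$, and $D$, with label $[12,12]$. Let
$$R=\{C=0,\ D=1\}.$$
The types of $C$ and $D$ are $(0,\frac56)$ and $(\frac16,1)$. So every realization satisfies
$$|\mu_s(R)-\tfrac16|\le e(C)+e(D)\qquad(s=0,1).\tag{4}$$

Call a realization *standard* if:

- $R$ has probability $1/6$ in each state;
- outside $R$, every bit equals $\omega$;
- given $R$, a bit with label $[a,b]$ has mean $a/12$ in state 0 and $b/12$ in state 1.

A standard realization has no bit errors. In it, every bit $X$ satisfies $\Pr(\omega=1\mid X=1)\ge5/6$ and $\Pr(\omega=1\mid X=0)\le1/6$.

**The order gadget for $X\le Y$** consists of the tests $(\{X,Y\},X,\frac56)$ and $(\{X,Y\},Y,\frac16)$. Let $e,e'$ be their errors. Applying (2) to the event $\{X=1,Y=0\}$ in both tests and adding gives
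$$\tfrac23\Pr(X>Y)\le e+e'.\tag{5}$$

We use this gadget only when the label of $Y$ minus that of $X$ has positive entries with ratio in $[1/5,5]$. Then a standard realization with $X\le Y$ passes both tests with no error. Indeed, the three cells $\{X=1\}$, $\{X=0,Y=1\}$ and $\{Y=0\}$ have posteriors in $[\frac56,1]$, $[\frac16,\frac56]$ and $[0,\frac16]$, respectively.

**The conflict gadget** applies to two bits $X,Y$ with labels in $\{[4,4],[4,2],[2,4]\}$. It adds new bits $W$ and $W'$, with labels $[5,7]$ and $[7,5]$, and six order gadgets:
$$C\le X\le W\le D,\qquad C\le Y\le W'\le D.\tag{6}$$
Up to swapping entries, the label differences are $[4,4],[4,2],[1,3],[1,5],[3,3]$ and $[5,7]$, so all are allowed. The gadget also has the two tests $(S,W,\frac7{12})$ and $(S,W,\frac5{12})$, where $S=\{C,D,W,W'\}$.

**Lemma 9.**

(a) A standard realization with $XY=0$ on $R$ extends to $W,W'$ so that it stays standard and the conflict gadget has no error.

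(b) In any realization, let $\delta$ be the sum of the errors of the gadget's tests and of its six bits. Then (6) fails with probability $O(\delta)$, and $\Pr(R\cap\{X=Y=1\})=O(\delta)$.

*Proof.* (a) Outside $R$, set $W=W'=\omega$. On $R$, set $W=1$ if $X=1$ and $W=0$ if $Y=1$. Otherwise choose $W$ by a coin whose bias depends on the state. Given $R$ and the state, $X$ and $Y$ have means at most $1/3$. So the biases can be chosen to give $W$ the required means $5/12$ and $7/12$. Set $W'=1-W$ on $R$.

Now (6) holds. The cells of $S$ with $W=1$ have posteriors $1$ and $7/12$. Those with $W=0$ have posteriors $0$ and $5/12$. So the last two tests also have no error.

(b) The first claim follows from (5). Put $A_1=R\cap\{W=W'=1\}$ and $A_0=R\cap\{W=W'=0\}$. Whenever (6) holds,
$$W+W'-C-D=1_{A_1}-1_{A_0}.$$
By the choice of labels, the left side has mean $O(\delta)$ in each state. Thus $|\mu_s(A_1)-\mu_s(A_0)|=O(\delta)$ for both $s$. By (2),
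$$\mathbb E[(\tfrac7{12}-\omega)1_{A_1}]\le\delta,\qquad\mathbb E[(\omega-\tfrac5{12})1_{A_0}]\le\delta.$$
Replace $A_0$ by $A_1$ in the second inequality, at a cost of $O(\delta)$, and add. This gives $\Pr(A_1)/6=O(\delta)$. Finally, when (6) holds, the event $R\cap\{X=Y=1\}$ implies $A_1$. ∎

**The comparison test** on a set $Z$ of bits is $T=(Z\cup\{C,D\},C,\frac12)$. Write $\nu_s=\mu_s(\,\cdot\mid R)$.

**Lemma 10.** If a standard realization gives $Z$ the same law under $\nu_0$ and $\nu_1$, then $e(T)=0$. In any realization with $e(C)+e(D)\le1/12$, these two laws have total variation distance $O(e(T)+e(C)+e(D))$.

*Proof.* In the first case, the posterior is $1$ when $C=1$, and it is $0$ or $1/2$ when $C=0$. For the second claim, apply (2) to any event $A\subseteq R$ determined by $Z,C,D$. This gives $\mu_1(A)-\mu_0(A)\le4e(T)$. By (4), $|\nu_s(A)-6\mu_s(A)|\le6(e(C)+e(D))$. ∎

### 3.3 The system for a formula

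**The graph.** Start with the standard reduction from 3-SAT to 3-colouring (see [10]). Its graph has a palette triangle containing a vertex $\top$, a triangle for each variable $x$ containing a vertex also called $x$, and a constant-size subgraph for each clause. We include in each clause subgraph the palette and the triangles of the clause's variables. With colours in $\mathbb Z_3$, the graph has two properties.

- Every satisfying assignment $y$ extends to a proper colouring $\chi$ with $\chi(\top)=1$ and $\chi(x)=y_x$.
- If $\chi$ is proper on a clause subgraph, the assignment $y_x=1[\chi(x)=\chi(\top)]$ satisfies that clause.

Duplicate shared edges so that the clause subgraphs are edge-disjoint.

For $s\in\{0,1\}$, an *$s$-link* between two vertices consists of two new adjacent vertices, called *$s$-vertices*, each joined to both ends. If a link is properly 3-coloured, its ends have the same colour.

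For each $j$, repeat the lists $U_j,V_j$ until their common length lies in $[N,2N]$. This does not change $\bar d$. For each position, with entries $u$ and $v$, add a new *switch* vertex. Join it to $u$ by a 0-link and to $v$ by a 1-link. Let $Z_j$ be the list of these switches, and let $Z_0$ be the list of all variable vertices.

The resulting multigraph has $M=\Theta(N)$ edges. Vertices other than 0-vertices and 1-vertices are *ordinary*. A vertex is *active in state $s$* if it is ordinary or an $s$-vertex.

**The system.** For each vertex $v$ and colour $\alpha$, create a bit $X_{v,\alpha}$. Its label is $[4,4]$ for an ordinary vertex, $[4,2]$ for a 0-vertex, and $[2,4]$ for a 1-vertex.

For each edge $uv$, create an *edge gadget* made of nine conflict gadgets: three among the bits of $u$, three among the bits of $v$, and one for each pair $X_{u,\alpha},X_{v,\alpha}$. All tests in edge gadgets have weight 1. The weight of a bit is the number of edge gadgets that contain it. In particular, $C$ and $D$ have weight $M$.

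For $j=0,\dots,r$, add a comparison test of weight $M$ on the bits of the vertices in $Z_j\cup\{\top\}$. The total weight is $\Theta(N)$. Apply Lemma 8 to this system.

**Proof of part 1 of Theorem 7.** Suppose that $y$ has defect zero. Choose an event $R$ of probability $1/6$, with $R$, $\omega$ and $y$ independent. Outside $R$, set all bits to $\omega$. On $R$, set $C=0$ and $D=1$, and construct a proper partial colouring as follows.

1. Colour the original graph according to $y$.
2. Give each switch the colour of its entry in $U_j$ if $\omega=0$, and of its entry in $V_j$ if $\omega=1$.
3. In each $\omega$-link the ends have the same colour. Give the two inner vertices the other two colours.
4. In each $(1-\omega)$-link, choose one inner vertex by a fair coin and give it a colour used by neither end. Leave the other uncoloured.
5. Add one independent uniform element of $\mathbb Z_3$ to all colours.

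On $R$, let $X_{v,\alpha}$ indicate that $v$ has colour $\alpha$. Given $R$ and the state, its mean is $1/3$ if $v$ is active and $1/6$ otherwise. The realization is therefore standard. By Lemma 9(a), it extends to all conflict gadgets with no error.

The colours on $Z_j\cup\{\top\}$ have the same joint law in both states. For $j=0$ this is immediate, and for $j\ge1$ it is the $j$-th identity. By Lemma 10, the comparison tests have no error. Lemma 8 gives a scheme of value $B$ and shows that no scheme does better.

**Proof of part 2.** Lemma 8 gives a realization of total error at most $\Lambda$, so $\Lambda\ge0$. If $\Lambda>M/12$, any fixed assignment has defect at most $r+1=O(\Lambda/N)$. So assume $\Lambda\le M/12$. Then $e(C)+e(D)\le1/12$, and (4) gives $\mu_s(R)\ge1/12$.

Let $\delta_{uv}$ be the sum of the unweighted errors of the bits and tests in the gadget of edge $uv$. The choice of weights gives $\sum_{uv}\delta_{uv}\le\Lambda$.

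Suppose that $u$ and $v$ are active in state $s$. Whenever $C\le X_{v,\alpha}\le D$, we have $1_RX_{v,\alpha}=X_{v,\alpha}-C$. So Lemma 9(b) and (4) give
$$\nu_s(X_{v,\alpha}=1)=\tfrac13+O(\delta_{uv}).$$
Put $n_v=\sum_\alpha X_{v,\alpha}$. Lemma 9(b) also gives $\nu_s(n_v\ge2)=O(\delta_{uv})$. Hence
$$\nu_s(n_v=0)\le1-\mathbb E_{\nu_s}n_v+2\nu_s(n_v\ge2)=O(\delta_{uv}).$$
The same holds for $u$.

Define $\chi(v)$ to be the first $\alpha$ with $X_{v,\alpha}=1$, or 0 if there is none. The three conflicts across the edge now give $\nu_s(\chi(u)=\chi(v))=O(\delta_{uv})$. Thus, under $\nu_s$, the expected number of monochromatic edges between active vertices is $O(\Lambda)$.

Set $y_v=1[\chi(v)=\chi(\top)]$ for each ordinary vertex, and let $y^s$ denote this vector under $\nu_s$. Then $y^0$ violates $O(\Lambda)$ clauses in expectation. In the sequence
$$y^0|_{U_j},\qquad y^0|_{Z_j},\qquad y^1|_{Z_j},\qquad y^1|_{V_j},\qquad y^0|_{V_j},$$
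consecutive terms are at $\bar d$-distance $O(\Lambda/N)$. The four steps use, in order, the 0-links, Lemma 10 for $Z_j$, the 1-links, and Lemma 10 for $Z_0$.

So the restriction of $y^0$ to the variables has defect $O(\Lambda/N)$. It is a function of the bits, which are actions of receivers. This gives the bound on its support.

**Proof of part 3.** Identify views with bits and tests, and call them *nodes*. Every test other than the $r+1$ comparison tests has at most four bits, all within one edge gadget.

For a banded formula, build a path decomposition as follows. Keep in every bag $C$, $D$, the comparison tests, and the colour bits of the palette and of the triangles of global variables. At stage $i$, also keep the colour bits of the variable triangles in columns $i$ and $i+1$. Each triangle, each clause subgraph, and each switch with its links is attached only to vertices present at a single stage, and has $O(1)$ further nodes. Process these pieces one at a time at their stages. All bags have bounded size.

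**Reducing the number of channels.** One can construct in polynomial time nonempty sets $F_v$, one per node, in a universe of size $O(\log k)$, such that none is contained in the union of five others [18].

Take one copy of this universe for each subset of the comparison tests. For each node $v$ that is not a comparison test, place $F_v$ in the copy indexed by the set of comparison tests above $v$. Give $v$ the view $\bigcup_{u\le v}F_u$, which is a union of at most five sets. Give each comparison test a private channel and all copies whose index contains it.

These views have exactly the original inclusion order and use $O(\log k)$ channels. Lemma 6 preserves part 1. The proof of part 2 used only the inclusions. This completes the proof of Theorem 7. ∎

## 4. Hard formulas

### 4.1 Exact satisfiability

Our identities are the marginal identity atoms of probabilistic team semantics [11]. The next lemma is a probabilistic counterpart of the EXP-hardness of inclusion logic [12].

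**Lemma 11.** Let $L\in\mathrm{DTIME}(2^{O(s(n))})$, where $s(n)\ge n$ is a polynomial. There is a polynomial-time map from inputs $x$ to banded formulas with $r=2$ and $N=O(s(|x|))$ such that $x\in L$ if and only if $\operatorname{def}(\Phi)=0$.

*Proof.* By [7], $L$ is decided by an alternating one-tape machine in space $O(s)$. Using a step counter, we may assume that all computation paths halt. We may also assume that each nonhalting configuration has two moves. Treat an accepting configuration as its own successor.

Allow a tuple $(c,b,c',b')$ when $c$ is a nonrejecting configuration, $b\in\mathbb Z_3$, $b'=b+1$, and:

- if $b=0$, then $c'$ is the initial configuration;
- if $b\ne0$ and $c$ is universal, then $c'$ is its $b$-th successor;
- otherwise, $c'$ is any successor of $c$.

The usual Cook–Levin encoding of this relation is banded. Column $i$ contains cell $i$ of $c$ and of $c'$, each marked to show whether the head is to its left, on it, or to its right. The global block contains the control states, $b$, $b'$, and the transition used. Each local condition becomes $O(1)$ clauses with $O(1)$ auxiliary variables. Impose the identities
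$$c\overset d=c',\qquad(c,b)\overset d=(c,b').\tag{7}$$

Suppose the defect is zero, and let $\Sigma$ be the support of $c$. By the second identity, every $c\in\Sigma$ occurs with all three values of $b$. By the first, every $c'$ that occurs lies in $\Sigma$. So $\Sigma$ contains the initial configuration, both successors of each universal member, a successor of each existential member, and no rejecting configuration. Since all paths halt, the machine accepts.

Conversely, suppose it accepts. Fix a winning move at each winning existential configuration. With a fresh uniform $b$ at every step, this defines a finite Markov chain on the winning configurations. One step from a stationary distribution satisfies (7). ∎

### 4.2 An inverse-polynomial gap

We use Shamir's theorem [19] in its public-coin form with perfect completeness. Fix a PSPACE-complete language $L$. For each input $x$ there is a game with $n=\mathrm{poly}(|x|)$ rounds. In each round the prover announces a bit, and then a fair coin is tossed publicly. A polynomial-time predicate of the transcript decides whether the prover wins. If $x\in L$, he can win with certainty. Otherwise he wins with probability at most $1/2$. By padding, we take $n$ to be a power of two.

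**Lemma 12.** There is a polynomial-time map from $x$ to banded formulas with $r=2$ such that $\operatorname{def}(\Phi)=0$ if $x\in L$, and $\operatorname{def}(\Phi)=\Omega(N^{-2})$ otherwise.

*Proof.* Simulate the game by a one-tape machine that runs for exactly $m=\mathrm{poly}(|x|)$ steps on $m$ cells. At each step it receives a fair coin $b$, which it may ignore, and chooses from a nonempty set of moves. Include in the configuration $c$ a clock $\tau(c)\in\{0,\dots,m\}$, written in unary on a second track.

Allow $(c,b,c',b')$ when $b'=1-b$ and one of the following holds:

- $\tau(c)<m$, and $c'$ is a successor for coin $b$, with the clock advanced;
- $\tau(c)=m$, $c$ is accepting, and $c'$ is the initial configuration.

Encode this as before, with the identities (7) and $N=\Theta(m)$. If $x\in L$, a winning strategy and a stationary distribution give defect zero.

Suppose $x\notin L$. Let $\operatorname{val}(c)$ be the optimal acceptance probability from $c$, and put $\phi(c)=\operatorname{val}(c)-\tau(c)/(4m)$. Let $\psi(c,b)$ be the maximum of $\phi(c')$ over the allowed $c'$. For every $c$ that occurs in an allowed tuple,
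$$\tfrac12\bigl(\psi(c,0)+\psi(c,1)\bigr)\le\phi(c)-\frac1{4m}.$$
For $\tau(c)<m$ this is the recursion that defines $\operatorname{val}$. For $\tau(c)=m$, we have $\phi(c)=3/4$ and $\psi(c,b)\le1/2$.

Take a random assignment of defect $\delta\le1/(2N)$. It violates some clause with probability at most $N\delta$. After conditioning on satisfying all clauses, both identities hold within total variation $3N\delta$. Since $|\phi|,|\psi|\le1$,
$$\mathbb E\phi(c)\le\mathbb E\phi(c')+O(N\delta)\le\mathbb E\psi(c,b)+O(N\delta)\le\mathbb E\phi(c)-\frac1{4m}+O(N\delta).$$
The last step uses the second identity to average over the two coin values. Hence $\delta=\Omega(1/(Nm))$. ∎

### 4.3 A constant gap

We need two tools. The first turns a circuit into a formula while preserving constant gaps.

Let $\Psi$ be a circuit whose input consists of strings $u_1,v_1,\dots,u_r,v_r$ of a common length, with $r\le8$. The *imbalance* of a distribution on its accepted inputs is $\sum_j\mathrm{TV}(u_j,v_j)$.

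**Lemma 13.** There is an absolute constant $\delta_0>0$ such that from $\Psi$ one can construct in polynomial time a formula with identities $\Phi$ with the following properties. A distribution of imbalance zero gives $\operatorname{def}(\Phi)=0$. A random assignment of defect $\delta\le\delta_0$ gives a distribution on accepted inputs with imbalance $O(\delta)$ and no larger support.

*Proof.* We use PCPs of proximity [3, 8] in the following form. For every constant $\xi>0$ there are $\gamma>0$ and a polynomial-time map from circuits to 3-CNF formulas, on the circuit's inputs and auxiliary variables, with two properties. Every accepted input extends to a satisfying assignment. If an assignment violates less than a $\gamma$ fraction of the clauses, its input part is within relative Hamming distance $\xi$ of an accepted input.

Fix a polynomial-time constructible family of binary linear codes of constant relative distance $\zeta>0$, such as Justesen codes. Form the circuit that checks that its $2r$ input blocks are codewords and that their messages are accepted by $\Psi$. Apply the result above with $\xi=\zeta/(8r)$. Let $U_j,V_j$ be the encoded blocks. Repeat all clauses equally often, if necessary, so that there are at least as many clauses as variables. The first claim is immediate.

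Call an assignment *good* if it violates less than a $\gamma$ fraction of the clauses. A good assignment decodes to a unique accepted input of $\Psi$, with every block within relative distance $\zeta/4$ of its codeword. A random assignment $y$ of defect $\delta$ is good except with probability at most $\delta/\gamma$.

For each $j$, couple two copies $y,y'$ so that the expected relative distance between $y|_{U_j}$ and $y'|_{V_j}$ is at most $\delta$. Except with probability $2\delta/\gamma+2\delta/\zeta$, both copies are good and this distance is less than $\zeta/2$. In that case the two blocks decode to the same string. Conditioning on goodness changes each law by at most $\delta/\gamma$. So, with $\delta_0=\gamma/2$, the decoded conditional distribution has imbalance $O(\delta)$. ∎

The second tool enforces uniformity and independence using four identities. Let $\mathcal G$ consist of the permutations of $\mathbb Z_q^2$ that send $(x,y)$ to
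$$(x+2y,\,y),\qquad(x+2y+1,\,y),\qquad(x,\,y+2x),\qquad(x,\,y+2x+1).$$
Together with their inverses, they define an 8-regular graph whose second eigenvalue is at most $5\sqrt2$. This is the Margulis–Gabber–Galil expander [13, Theorem 8.2].

**Lemma 14.** Let $(Q,J)$ be finitely supported with $J\in\mathbb Z_q^2$. Let $J^*$ be uniform on $\mathbb Z_q^2$ and independent of $Q$. Then
$$\mathrm{TV}\bigl((Q,J),(Q,J^*)\bigr)\le3\sum_{g\in\mathcal G}\mathrm{TV}\bigl((Q,J),(Q,g(J))\bigr).$$

*Proof.* For an indicator function $f$ with mean $\bar f$, the eigenvalue bound gives
$$\sum_g\|f-f\circ g^{-1}\|_1=\sum_g\|f-f\circ g^{-1}\|_2^2\ge(8-5\sqrt2)\|f-\bar f\|_2^2=\frac{8-5\sqrt2}{2}\|f-\bar f\|_1.$$
The last constant exceeds $1/3$. Integrating over level sets gives $\|f-\bar f\|_1\le3\sum_g\|f-f\circ g^{-1}\|_1$ for every $f\ge0$. Apply this to $f(\cdot)=\Pr(Q=z,J=\cdot)$ and sum over $z$. ∎

The next proof cuts many transcripts at random rounds. This idea comes from the two-prover protocols for PSPACE in [5, 15]. We give a direct analysis.

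**Lemma 15.** There is a polynomial-time map from $x$ to formulas with $r=8$ such that $\operatorname{def}(\Phi)=0$ if $x\in L$, and $\operatorname{def}(\Phi)=\Omega(1)$ otherwise.

*Proof.* Put $m=128n^2$. A *record* consists of $m$ winning transcripts $\pi=(\pi_1,\dots,\pi_m)$ and a vector $I\in[n]^m$. Let $J_j$ be the coin in round $I_j$ of $\pi_j$, and let $Q_j$ be the prefix of $\pi_j$ just before that coin.

The sizes of $[n]^m$ and $\{0,1\}^m$ are even powers of two. Identify each set with some $\mathbb Z_q^2$ through binary notation. Let $\Psi$ accept exactly the inputs that consist, for a single record, of the eight pairs
$$\bigl((\pi,I),(\pi,g(I))\bigr),\qquad\bigl((Q,J),(Q,g(J))\bigr)\qquad(g\in\mathcal G),$$
encoded as strings of a common length. This circuit has polynomial size. Apply Lemma 13.

If $x\in L$, play a winning strategy $m$ times independently, and choose $I$ uniformly and independently. Then $J$ is uniform and independent of $Q$. So the imbalance is zero.

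Suppose $x\notin L$. Let $\operatorname{val}$ be the optimal winning probability after a partial transcript, and consider
$$\Sigma=\frac1m\sum_{j=1}^m\bigl(\operatorname{val}(Q_jJ_j)-\operatorname{val}(Q_j)\bigr).$$
This is a function of $(Q,J)$, and hence also of $(\pi,I)$. Each term lies in $[-1,1]$.

Along a winning transcript, $\operatorname{val}$ rises from at most $1/2$ to $1$, and the prover's moves never increase it. So the coins increase it by at least $1/2$ in total. For fixed $\pi$ and uniform $I$, the terms of $\Sigma$ are therefore independent with means at least $1/(2n)$. Hoeffding's inequality gives
$$\Pr\bigl(\Sigma\ge1/(4n)\bigr)\ge1-e^{-m/(32n^2)}>0.98.$$

For fixed $Q$ and uniform $J$, the terms are independent with mean zero. The same event then has probability at most $e^{-4}<0.02$.

Now take any distribution on records. Lemma 14, applied to $(\pi,I)$ and to $(Q,J)$, compares its probability of this event with both bounds. It follows that its imbalance is at least $0.96/3$. Lemma 13 gives $\operatorname{def}(\Phi)=\Omega(1)$. ∎

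## 5. Proofs of the main theorems

**Theorem 1.** Section 2 proved the upper bound. By Theorem 7, $\mathrm{OPT}\ge B$ if and only if $\operatorname{def}(\Phi)=0$. Lemma 11, applied to a fixed EXP-complete language, gives hardness on simple instances of bounded pathwidth.

For the time bound, the time hierarchy theorem provides a language in $\mathrm{DTIME}(2^{3n})\setminus\mathrm{DTIME}(2^{2n})$. Lemma 11 and Theorem 7 reduce it in polynomial time to simple instances of bounded pathwidth with $k\le An$, for a constant $A$. An algorithm running in time $O(2^{k/A})$ would decide this language in time $O(2^n)$, a contradiction. ∎

**Theorem 2(b) and (c).** Theorem 7 gives $\mathrm{OPT}=B$ when the defect is zero, and $B-\mathrm{OPT}=\Omega(k\operatorname{def}(\Phi))$ in general. Lemma 15 now gives (b), and Lemma 12 gives (c). ∎

**Theorem 3.** Write $p_v=\Pr(\omega=1\mid\mathcal F_v)$. By the tower property, we may replace $\mathcal F_v$ by the $\sigma$-algebra generated by $(p_u)_{u\le v}$. The marginal conditions, and the conditions
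$$\mathbb E\bigl[(\omega-p_v)\,1\{(p_u)_{u\le v}=z\}\bigr]=0\qquad\text{for all }v,z,$$
are linear in the joint law of $(\omega,(p_v)_v)$. They form a linear program of exponential size, so the problem is in EXP.

For hardness, take a formula from Lemma 11 and the poset of bits and tests from Section 3.3. Use the notation of Lemma 8. Assign to each bit the law on $\{l,h\}$ with mean $1/2$. Assign to each test the law on $\{0,\theta,1\}$ with mean $1/2$ and mass $\gamma_T/(1-\theta)$ at 1.

If $\operatorname{def}(\Phi)=0$, the scheme constructed in Lemma 8 has exactly these posterior laws. In particular, if the prescribed masses fail to define a distribution, we may output a fixed negative instance.

Conversely, suppose that nested $\sigma$-algebras realize these laws. In the instance of Lemma 8, send $p_v$ on the channel of $v$. By the tower property, the receivers of $v$ have posterior $p_v$. The prescribed laws give value exactly $B$, so $\operatorname{def}(\Phi)=0$. ∎

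**Theorem 4.** Let $\Psi$ accept the tuples of four pairs $(J,g(J))_{g\in\mathcal G}$ with $J\in\mathbb Z_{2^m}^2$. Apply Lemma 13 and Theorem 7. Then $k=\mathrm{poly}(m)$. A uniform $J$ has imbalance zero, so $\mathrm{OPT}=B$.

A scheme of value at least $(1-\varepsilon_0)\mathrm{OPT}$ loses at most $\varepsilon_0k$. It therefore yields a distribution of $J$ with imbalance $O(\varepsilon_0)$, whose support size is at most the number of adopter sets. For small enough $\varepsilon_0$, Lemma 14 places this distribution within total variation $1/2$ of uniform. Its support has at least $2^{2m-1}=2^{k^{\Omega(1)}}$ points. ∎

**Remarks.** By Lemma 6, the hardness results also hold for the spillover networks of [9] in which every agent can be contacted directly. Give each receiver his own channel, and let information flow along inclusions of views.

The discontinuity of threshold decisions is not the source of hardness. In Lemma 8, replace $f(q)$ by $1+q-l-\operatorname{dist}(q,\{l,h\})$, replace each test receiver's contribution by $\min(q/\theta,1)$, and define $X$ by the nearer of $l$ and $h$. The same proof gives hardness for additive Lipschitz objectives.

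We have not optimized $\varepsilon_0$ or $w_0$. The best polynomial-time approximation ratio, and the smallest treewidth at which hardness begins, remain open.
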